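# Circles, Suzuki ovoids and automorphisms of the Moufang sets of outer type F₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polarity of a Moufang quadrangle of type F₄ defines a Moufang set with simple little projective group $G$. Struyve proved that the geometry of its points and spheres has no automorphisms other than those of the quadrangle commuting with the polarity. We show that a point stabilizer of $G$ has exactly four nontrivial systems of imprimitivity, and that each of the four resulting geometries determines the quadrangle and the polarity. This includes the geometry of points and circles, and a linear space whose lines are Suzuki–Tits ovoids. We also show that the common automorphism group of these geometries is the automorphism group of the abstract group $G$.

## 1. Introduction

Let $\Gamma$ be a Moufang quadrangle of type F₄ with a polarity $\rho$. Let $X$ be the set of absolute flags, and let $C$ be the group of collineations commuting with $\rho$. Then $X$ is a Moufang set, said to be of *outer type F₄*. Its root groups $U_x$ generate a normal subgroup $G$ of $C$. Fix distinct $\infty,o\in X$ and put $U=U_\infty$ and $H=G_{\infty,o}$. Groups act on the right.

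Let $W$ be an $H$-invariant subgroup of $U$ with $1\ne W\ne U$. Such subgroups correspond to the nontrivial systems of imprimitivity of $G_\infty$ on $X\setminus\{\infty\}$. For $g\in G$ put
$$B_W(\infty^g,o^g)=(\{\infty\}\cup o^W)^g .$$
We call $B_W(x,y)$ a *block with gnarl $x$*. Let $\mathcal B_W$ be the set of all blocks, regarded as unmarked subsets of $X$. When $W$ is normal in $U$, the pair $(X,\mathcal B_W)$ is a rank one Moufang building in the sense of Tits. He asked whether such geometries determine the Moufang set (see [S, §1]).

### Previous results

Tits' question was answered for the Suzuki groups by Van Maldeghem [VM], and for the Ree groups by Haot, Struyve and Van Maldeghem [HSV]. The Moufang sets considered here were first constructed by Mühlherr and Van Maldeghem [MV].

For these Moufang sets, the blocks for $W=[U,U]$ are called *spheres* and those for $W=[U,[U,U]]$ are called *circles*. Struyve [S] proved that the point–sphere geometry, and hence the point–circle–sphere geometry, has automorphism group $C$. He did not determine the group of the point–circle geometry, although the analogous Ree geometry is treated in [HSV].

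De Medts, Segev and Weiss [DSW] later proved that $G$ is simple, realized $X$ in a building of type F₄, and showed that the Moufang set determines the quadratic form of $\Gamma$ up to similarity. To my knowledge these are the best previous results.

### New results

**Theorem A.** *There are exactly four $H$-invariant subgroups $W$ with $1\neq W\neq U$:*
$$Z=[U,[U,U]],\qquad S,\qquad D=[U,U],\qquad P=SD.$$
*Here $S$ is the root group of the Suzuki–Tits Moufang subset through $\infty$ and $o$. The groups $Z,D,P$ are normal in $U$, and $S$ is not.*

The blocks for $S$ form a linear space, and we call them *lines*. Let $(\Gamma',\rho')$ be a second quadrangle of type F₄ with polarity. An isomorphism $(\Gamma,\rho)\to(\Gamma',\rho')$ is a collineation intertwining the polarities.

**Theorem B.** *Let $W$ and $W'$ be any of the four subgroups for $X$ and $X'$ respectively. Every bijection $X\to X'$ carrying $\mathcal B_W$ onto $\mathcal B_{W'}$ is induced by a unique isomorphism $(\Gamma,\rho)\to(\Gamma',\rho')$.*

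**Theorem C.** *Every isomorphism of abstract groups $G\to G'$ is induced by a unique isomorphism $(\Gamma,\rho)\to(\Gamma',\rho')$.*

Thus, for every possible $W$,
$$\operatorname{Aut}(X,\mathcal B_W)=C\cong\operatorname{Aut}(G).$$
Struyve's theorem is the first equality for $W=D$. The cases $Z,S,P$ and Theorems A and C are new. In particular, Tits' question has a positive answer for every rank one Moufang building on these Moufang sets. We also give a short new proof for $D$.

The main step is to determine the translations of the linear space. Recovering a group from translations is an idea familiar from Hermitian unitals (compare [O]).

## 2. Coordinates

We use the description of $(\Gamma,\rho)$ by a *polarity algebra* [DSW]. It provides the following data:

- a field $K$ of characteristic 2, with an endomorphism $\theta$ such that $t^{\theta^2}=t^2$;
- an anisotropic quadratic space $(V,q)$ over $K$, whose bilinear form $f$ has radical $R$ of codimension 4;
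- an additive bijection $t\mapsto[t]$ from $K$ to $R$, with $s[t]=[s^\theta t]$ and $q([t])=t^\theta$;
- a multiplication on $V$ which is $K$-linear in the first variable.

For $u,v,w\in V$ and $t\in K$ the multiplication satisfies
$$u(tv)=t^\theta uv,\qquad u[t]=tu,\qquad [t]u=[tq(u)],\tag{1}$$
$$u(v+w)=uv+uw+[f(vu,w)],\tag{2}$$
$$(uv)v=q(v)^\theta u,\qquad q(uv)=q(u)q(v)^\theta.\tag{3}$$

Let $Y_i$, $i\in\mathbb Z/8$, be the root groups of the apartment through the flags $\infty$ and $o$, where $Y_1,\dots,Y_4$ fix $\infty$. There are isomorphisms $x_i:(V,+)\to Y_i$ for $1\le i\le4$, with $x_i(v)^\rho=x_{5-i}(v)$. Consecutive root groups commute, and
$$[x_i(u),x_{i+2}(v)]=x_{i+1}([f(u,v)]),\qquad [x_i(u),x_{i+3}(v)]=x_{i+1}(vu)\,x_{i+2}(uv)\tag{4}$$
whenever the indices lie between 1 and 4.

By (4), the group $U=C_{Y_1Y_2Y_3Y_4}(\rho)$ consists of the elements
$$(u,w)=x_1(u)\,x_2(w)\,x_3(w+uu+[f(u,w)])\,x_4(u),$$
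with product
$$(u,w)(a,b)=(u+a,\;w+b+ua+[f(w+uu,a)]).\tag{5}$$
We identify $g\in U$ with $o^g\in X$. Then $o=(0,0)$, and $U$ acts by right multiplication. Put
$$Z=0\times R,\qquad S=R\times R,\qquad D=0\times V,\qquad P=R\times V.$$

Each $h\in H$ normalizes every $Y_i$, and $x_i(R)$ is the centralizer of $Y_{i+2}$ in $Y_i$. Hence
$$(u,w)^h=(h_1(u),h_2(w))$$
for additive bijections $h_1,h_2$ of $V$ preserving $R$. The four subgroups above are therefore $H$-invariant. By (5), $Z$ is central, $D$ and $P$ are normal, and $S$ is not normal.

Write $\bar v$ for the image of $v$ in $\bar V=V/R$, and $\equiv$ for congruence modulo $R$.

**Lemma 1.**

(a) *$f(vu,v)=0$ and $f(vu,w)=f(wu,v)$.*

(b) *$f(ux,uy)=q(u)f(x,y)^\theta+f(xu,y)^\theta$.*

(c) *Let $u\notin R$. Then $q(u)\notin K^\theta$. If $ux\in R$, then $x=0$. If $ux\in Ku+R$, then $x\in R$. In particular, $\bar u$ and $\overline{uu}$ are linearly independent.*

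(d) *For $u\notin R$, the space $E(u)=Ku+K(uu)+R$ is closed under multiplication, and $f$ vanishes on it. If $v\in E(u)\setminus R$, then $E(v)=E(u)$.*

*Proof.* For (a), put $v=w$ in (2), and also use the symmetry of its left side. For (b), apply $q$ to (2) and use (3).

For (c), the equality $q(u)=t^\theta$ would give $q(u+[t])=0$. If $ux\in R$, then $q(x)^\theta u=(ux)x\in R$, so $x=0$. If $ux\equiv tu$, then $u(x+[t])\in R$, so $x=[t]$.

For (d), the vanishing of $f$ follows from (a). The vectors $u(uu)$ and $q(u)uu$ are orthogonal by (a), (b) and (3), and have the same value under $q$. Anisotropy gives
$$u(uu)=q(u)\,uu.\tag{6}$$
Multiplying (6) on the right by $uu$ shows that $(uu)(uu)\in Ku$. Also $(uu)u\in Ku$. Closure now follows from (1) and (2). The last assertion follows by comparing dimensions modulo $R$. ∎

By (c), $K\ne K^\theta$, so $K$ is infinite. The characters $t\mapsto t^{m+n\theta}$ of $K^\times$, for $m,n\in\mathbb Z$, are pairwise distinct, because $t^{m+n\theta}=1$ implies $t^{m^2-2n^2}=1$. They are therefore linearly independent over $K$. The maps $t\mapsto t^{\theta+1}$ and $t\mapsto t^{\theta-1}$ are mutually inverse.

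## 3. Some elements of $G$

We recall standard facts from [TW, Chapter 6], specialized to root groups of exponent 2. For $1\ne a\in Y_i$ there is a unique element $\mu(a)\in Y_{i+4}aY_{i+4}$ stabilizing the apartment. It is an involution and conjugates $Y_j$ to $Y_{2i+4-j}$. With $a'=a^{\mu(a)}$ we have $\mu(a)=a'aa'=\mu(a')$. By [TW, (6.4)] and (4),
$$x_{i\pm3}(v)^{\mu(x_i(u))}=x_{i\pm1}(vu)\tag{7}$$
whenever the indices lie between 1 and 4.

Put $m_i=\mu(x_i([1]))$. By the braid relation,
$$\tau=(m_1m_4)^2=(m_4m_1)^2$$
is an involution commuting with $m_1$ and $\rho$. Define $x_{i+4}(v)=x_i(v)^\tau$.

The element $x_1([1])$ and its $m_1$-conjugate centralize $Y_3$, so $m_1$ does too. Together with (7), this gives $x_j(v)^{m_1}=x_{6-j}(v)$ for all $j$. Thus $\rho m_1$ shifts all indices by one, and (4) and (7) hold for all $i\in\mathbb Z/8$.

For $1\ne g\in U$, let $\mu_g$ be the unique element of $U_ogU_o$ interchanging $o$ and $\infty$.

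**Lemma 2.** *We have $\tau=\mu_{(0,[1])}$. For every $w\ne0$ there is $h\in H$ such that $h_1$ and $h_2$ are nonzero scalar multiples of the map $v\mapsto (v(ww))w$.*

*Proof.* Write $n=\mu(x_3(w))=x_7(w')x_3(w)x_7(w')$. Since also $n=\mu(x_7(w'))$, equation (7) gives $(vw)w'=v$ for all $v$. By (1)–(3) and Lemma 1(c), $w'=w/q(w)$. Put $e=w'w=ww/q(w)$.

Using (4) and $f(ww',w)=0$, we obtain
$$(0,w)=x_2(w)\,x_7(w')\,n\,x_7(w')=x_7(w')\,x_8(ww')\,x_1(e)\,x_2(w)\,n\,x_7(w').$$
Now $Y_2^n=Y_8$, $Y_5^n=Y_5$ and $x_1(e)\in Y_5\,\mu(x_1(e))\,Y_5$. Hence $(0,w)\in Y_-\,\mu(x_1(e))n\,Y_-$, where $Y_-=Y_5Y_6Y_7Y_8\supseteq U_o$. Uniqueness in the Bruhat decomposition gives
$$\mu_{(0,w)}=\mu(x_1(e))\,\mu(x_3(w)).$$

For $w=[1]$ this is $m_1m_1^{m_4}=\tau$. In general, (7) and (3) show that $h=\mu_{(0,w)}\tau$ acts on $Y_4$ and on $Y_2$ by nonzero multiples of $v\mapsto(ve)w$. ∎

The Suzuki–Tits quadrangle over $(K,\theta)$ has root groups $y_i(K)$, polarity $y_i(s)\mapsto y_{5-i}(s)$, and the single nontrivial relation
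$$[y_1(s),y_4(t)]=y_2(ts^\theta)\,y_3(st^\theta).$$
Its Moufang set has the following well-known description (see [T1] or [BG, §5.1]). In coordinates as above, the root group law is $(s,t)(s',t')=(s+s',t+t'+ss'^\theta)$. The norm
$$N(s,t)=s^{2+\theta}+st+t^\theta$$
vanishes only at $(0,0)$. The map $\mu_{(0,1)}$ sends $(s,t)$ to $N(s,t)^{-1}(t,s)$. The map $\mu_{(0,1)}\mu_g$ multiplies the two coordinates by $N(g)^{2-\theta}$ and $N(g)^\theta$.

**Lemma 3.** *Let $E$ be one of the spaces in Lemma 1(d). Let $o\ne g=(u,w)\in E\times E$ and $N=N(q(u),q(w))$. Then*
$$(u,w)^\tau=N^{-1}\bigl(q(w)u+w(uu+w),\ \ q(u)w+u(uu+w)\bigr).\tag{8}$$
*For $h=\tau\mu_g$, the maps $h_1,h_2$ preserve $E$, and for $x\in E$ we have*
$$q(h_1(x))=N^{2-\theta}q(x),\qquad q(h_2(x))=N^\theta q(x).\tag{9}$$

*Proof.* The map $q$ is additive and injective on $E$. By (3) and (4), the assignment $x_i(v)\mapsto y_i(q(v))$ embeds the sequence $(x_i(E))_{1\le i\le4}$ in the root group sequence of the Suzuki–Tits quadrangle, compatibly with the polarities. This sequence is that of the Moufang quadrangle of indifferent type with parameter groups $q(E)$ and $q(E)^\theta$ [TW, (16.4)].

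A Moufang quadrangle is the coset geometry of its root group sequence [TW, Chapters 7–8]. So this indifferent quadrangle is a polarity-invariant subquadrangle of both $\Gamma$ and the Suzuki–Tits quadrangle. Its root elations extend uniquely to both. Consequently $(u,w)\mapsto(q(u),q(w))$ identifies $\{\infty\}\cup(E\times E)$ with a Moufang subset of the Suzuki–Tits Moufang set, and respects the maps $\mu_g$. This proves (9).

Put $s=q(u)$ and $t=q(w)$. The values of $q$ on the two entries on the right of (8) are
$$N^{-2}\bigl(t^2s+t(s^{2+\theta}+t^\theta)\bigr)=t/N,\qquad N^{-2}\bigl(s^2t+s(s^{2+\theta}+t^\theta)\bigr)=s/N.$$
This proves (8). ∎

Formula (8) applies in particular whenever $u\in R$ or $w\in R$.

## 4. Proof of Theorem A

For $r\in K^\times$ let $d_r$ be the map $(u,w)\mapsto(ru,r^{1+\theta}w)$. Apply (9) to $g=([a],[b])$, for all $E$. It shows that $d_r\in H$ for $r=N(a,b)^{\theta-1}$, and here $r^{1+\theta}=N(a,b)$.

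Taking $a=0$ gives $d_r\in H$ for all nonzero $r\in K^\theta$. It follows that also $d_{N(a,b)}\in H$. Thus multiplication by any nonzero norm occurs both as a map $h_1$ and as a map $h_2$.

**Lemma 4.** *Fix $j\in\{1,2\}$. An additive subgroup $M\le V$ invariant under all $h_j$, $h\in H$, is $0$, $R$ or $V$.*

*Proof.* Since $a=N(a,1)+N(a,0)+N(0,1)$, the group $M$ is a $K$-subspace.

Let $u\notin R$ and apply (9) to $g=(u,[1])$. Here $N^\theta=q(u)^\theta+c^2$, where $c=q(u)^{1+\theta}+1$. So on $E(u)$, both $h_2$ and $h_1^{-1}$ are nonzero scalar multiples of $x\mapsto xu+cx$. Therefore
$$x\in M\cap E(u)\ \Longrightarrow\ xu\in M.\tag{10}$$

If $0\ne[t]\in M$, then $[tq(u)]\in M$ for all $u\in V$. This follows from (10) if $u\notin R$, and from scalar multiplication if $u\in R$. The values of $q$ generate $K$ additively, because $f\ne0$. Hence $M\cap R$ is $0$ or $R$.

Suppose now that $u\in M\setminus R$. Choose $w$ with $f(u,w)\ne0$. By Lemma 2, $v=(u(ww))w$ belongs to $M$. Lemma 1(a),(b) give
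$$f(v,u)=f(uw,u(ww))=f(wu,ww)^\theta=\bigl(q(w)f(u,w)^\theta+f(uw,w)^\theta\bigr)^\theta.$$
This is nonzero, since $q(w)\notin K^\theta$. Thus $v\notin E(u)$, and $E(u)\cap E(v)=R$ by Lemma 1(d). By (10), $M$ contains $u,uu,v,vv$. Hence $M+R=V$.

It remains to exclude $V=M\oplus R$. In that case define the additive map $\ell:V\to K$ by $x+[\ell(x)]\in M$. It satisfies $\ell(tx)=t^\theta\ell(x)$. For $x,y\in M$ and $t\in K$,
$$(x+ty)(x+ty)=xx+t\,yx+t^\theta xy+t^{1+\theta}yy+[\,tf(xx,y)+t^{1+\theta}f(xy,y)\,].$$
By (10), $M$ is closed under squaring. Applying $\ell$ therefore gives
$$t^\theta\ell(yx)+t^2\ell(xy)+tf(xx,y)+t^{1+\theta}f(xy,y)=0.$$
Independence of characters yields $f(xx,y)=0$ for all $x,y\in M$. Thus $uu\in R$, contrary to Lemma 1(c). ∎

Let $W\le U$ be $H$-invariant. Let $M_1$ be the set of first coordinates of its elements, and put $M_2=\{w:(0,w)\in W\}$. Each of these is $0$, $R$ or $V$. By (5),
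$$(u,w)^2=(0,uu+[f(u,w)]).$$

If $M_1=0$, then $W$ is $1$, $Z$ or $D$. If $M_1=V$, taking squares gives $M_2=V$, so $W=U$. If $M_1=R$, taking squares gives $M_2\supseteq R$, and the case $M_2=V$ gives $W=P$.

Finally suppose $M_1=M_2=R$. Take $y=([a],w)\in W$ and $r\in K^\theta\setminus\{0,1\}$. The product $y\,y^{d_r}y^{d_{r+1}}$ has first coordinate $0$ and second coordinate congruent to $(r+r^\theta)w$. Since $r^\theta\ne r$, we get $w\in R$. Hence $W=S$.

The group $[U,U]$ is $H$-invariant and lies in $D$. It does not lie in $Z$, because $S$ is not normal. So $[U,U]=D$, and (5) gives $[U,D]=Z$. This proves Theorem A. ∎

For each of the four groups put $W^*=\{o\}\cup(W\setminus\{o\})^\tau$, so that $B_W(o,\infty)=\{\infty\}\cup W^*$. Formula (8) gives
$$Z^*=R\times0,\qquad S^*=S,\qquad D^*=V\times0,\qquad P\cap P^*=S.\tag{11}$$
For the last equality, note that the first coordinate of $([a],w)^\tau$ is congruent to $N^{-1}w([a^{1+\theta}]+w)$. By Lemma 1(c), this is not in $R$ when $w\notin R$.

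After removal of $\infty$, the blocks through $\infty$ are the sets $Wg$ and $W^*g$, for $g\in U$. We call these *derived blocks*, and we call the sets $Wg$ *vertical*.

The group $\langle S,\tau\rangle$ preserves $\{\infty\}\cup S$ and is 2-transitive on it. This set is also $H$-invariant. So any two points of $X$ lie on exactly one line.

## 5. Recovering the quadrangle

The following reconstruction is due to Struyve [S].

**Lemma 5.** *A bijection $X\to X'$ that preserves spheres together with their gnarls is induced by a unique isomorphism $(\Gamma,\rho)\to(\Gamma',\rho')$.*

*Proof.* Write $x\in X$ as $(p_x,L_x)$. The absolute points of $\Gamma$ form an ovoid, and its absolute lines form a spread. So each non-absolute point $a$ lies on a unique $L_x$. Put $a^*=\{y:p_y\text{ is collinear with }a\}$.

The group $U/D$ acts regularly on the points of $L_\infty$ other than $p_\infty$. Hence the fibres of the projection of $X\setminus\{\infty\}$ onto $L_\infty$ are the cosets of $D$. Thus $a\mapsto(x,a^*)$ is a bijection from the non-absolute points to the pairs consisting of a gnarl and a sphere with that gnarl.

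Every line of $\Gamma$ is $b^\rho$ for a unique point $b$. It remains to recover the symmetric relation "$a$ lies on $b^\rho$". If $b=p_y$, it says that $a=p_y$ or that $a$ has gnarl $y$.

Let $a,b$ be non-absolute, with gnarls $x,y$. We claim that the relation holds exactly when
$$x\ne y,\qquad y\in a^*,\qquad x\in b^*.$$
These conditions are necessary, by symmetry and because $b^\rho$ is a non-absolute line through $p_y$. Conversely, under these conditions $b^\rho$ contains $p_y$ and meets $L_x$. It must meet $L_x$ in the unique point collinear with $p_y$, which is $a$. ∎

**Proposition 6.** *A bijection $\varphi:X\to X'$ with $\varphi^{-1}G\varphi=G'$ is induced by a unique isomorphism $(\Gamma,\rho)\to(\Gamma',\rho')$.*

*Proof.* The map $\varphi$ preserves the systems of imprimitivity of point stabilizers, and their ordering by refinement. By Theorem A this ordering is $Z<S,D<P$, with $S$ and $D$ incomparable. By (11),
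$$B_S(x,y)=B_S(y,x),\qquad B_D(x,y)\ne B_D(y,x).$$
Hence $\varphi$ maps $B_D(x,y)$ to $B_{D'}(x^\varphi,y^\varphi)$, and Lemma 5 applies. ∎

## 6. The linear space

Define $\pi:U\to\bar V\times\bar V$ by $\pi(u,w)=(\bar u,\bar w)$. By (5), its fibres are the cosets $Sg$. So $\pi$ records which line joins a given point to $\infty$. Right multiplication by $([c],[d])\in S$ induces the shear
$$(\bar u,\bar w)\longmapsto(\bar u,\bar w+c\bar u).\tag{12}$$

For $u\notin R$, consider the line
$$\Lambda_u=\bigl(\{\infty\}\cup((u+R)\times R)\bigr)^\tau .$$
It contains $o$ but not $\infty$. By (6) and (8), $\pi(\Lambda_u)$ consists of $(0,0)$ and the points
$$\pi\bigl((u+[a],[b])^\tau\bigr)=\frac{\bigl(b^\theta\bar u,\ \ Q\,\overline{uu}+(aQ+b)\bar u\bigr)}{Q^{2+\theta}+Qb^\theta+b^2},\qquad Q=q(u)+a^\theta,\tag{13}$$
for $a,b\in K$.

**Lemma 7.** *If $\Lambda$ is a line not through $\infty$ and $\pi(\Lambda)=\pi(\Lambda_u)$, then $\Lambda=\Lambda_uz$ for some $z\in Z$.*

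*Proof.* Since $(0,0)\in\pi(\Lambda)$, the line $\Lambda$ contains some $s=([c],[d])$. Put $\Lambda'=\Lambda s^{-1}$, a line through $o$. By (12) and (13), all first coordinates in $\pi(\Lambda')$ lie in $K\bar u$. Taking $a=b=0$ shows that $\Lambda'$ contains a point $y$ with
$$\pi(y)=\bigl(0,\ q(u)^{-1-\theta}\,\overline{uu}\bigr).\tag{14}$$
Both coordinates of $y$ lie in $E(u)$, so the same holds for $y^\tau=(v,w)$. We have
$$(\Lambda')^\tau=\{\infty\}\cup\bigl((v+R)\times(w+R)\bigr).$$
Here $(v,w)\notin S$, because $\infty\notin\Lambda'$.

*Step 1: $w\in R$.* By (8), the first coordinate of $\pi((v,w+[b])^\tau)$ is a nonzero multiple of
$$\overline{q(w)v+w(vv+w)}+b^\theta\bar v+b\bar w.$$
This lies in $K\bar u$ for every $b$. By independence of characters, $\bar v$, $\bar w$ and $\overline{w(vv+w)}$ all lie in $K\bar u$.

Suppose $\bar w\ne0$. Then $K\bar u=K\bar w$, and Lemma 1(c) gives $vv+w\in R$. Thus $v\notin R$, and both $\bar v$ and $\overline{vv}$ lie in $K\bar u$. This contradicts Lemma 1(c). So $w\in R$, and $\Lambda'=\Lambda_{\lambda u}$ for some $\lambda\in K^\times$.

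*Step 2: $\lambda=1$.* Since the first coordinate of $\pi(y)$ vanishes, $y=(\lambda(u+[a]),0)^\tau$ for some $a\in K$. By (6) and (8), the second coordinate of $\pi(y)$ is
$$\lambda^{-1-\theta}\,(q(u)+a^\theta)^{-1-\theta}\,(\overline{uu}+a\bar u).$$
Comparison with (14) gives $a=0$ and $\lambda^{1+\theta}=1$. Hence $\lambda=1$ and $\Lambda=\Lambda_us$.

*Step 3: $c=0$.* The shear (12) now preserves $\pi(\Lambda_u)$. Suppose it sends the point (13) with parameters $(0,1)$ to the point with parameters $(a,b)$. It changes neither the first coordinate nor the coefficient of $\overline{uu}$ in the second. Comparing the ratios of these two coefficients gives
$$q(u)+a^\theta=b^\theta q(u).$$
Since $q(u)\notin K^\theta$, we get $b=1$ and $a=0$. So the shear fixes a point with nonzero first coordinate. Thus $c=0$ and $s\in Z$. ∎

**Proposition 8.** *The automorphisms of $(X,\mathcal B_S)$ that stabilize every line through $\infty$ are exactly the elements of $Z$. Consequently $\operatorname{Aut}(X,\mathcal B_S)=C$.*

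*Proof.* The elements of $Z$ have this property, because $Z$ is central in $U$ and contained in $S$.

Conversely, let $\varphi$ have this property. Then it fixes $\infty$ and preserves each fibre of $\pi$. Let $u\notin R$ and $g\in U$. Lemma 7, applied to $(\Lambda_ug)^\varphi g^{-1}$, gives $(\Lambda_ug)^\varphi=\Lambda_ugz$ for some $z\in Z$. A line not through $\infty$ meets each fibre of $\pi$ at most once. Hence $y^\varphi=yz$ for every $y\in\Lambda_ug$.

It follows that $\zeta(g)=g^{-1}g^\varphi$ lies in $Z$, and that $\zeta(yg)=\zeta(g)$ for all $g\in U$ and all $y\in\bigcup_u\Lambda_u$. This union is
$$\{o\}\cup\bigl((V\setminus R)\times R\bigr)^\tau .$$
It is $H$-invariant because $\tau$ normalizes $H$. By (13) it is not contained in $P$. By Theorem A it generates $U$. So $\zeta$ is constant, and $\varphi\in Z$.

Every automorphism of the linear space therefore permutes the $G$-conjugates of $Z$. These generate $G$, since $G$ is simple [DSW, Theorem 4.7]. Proposition 6 finishes the proof. ∎

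## 7. Proof of Theorem B

**Lemma 9.** *For $W\in\{D,P\}$, every block has a unique gnarl, and every automorphism of $(X,\mathcal B_W)$ preserves gnarls.*

*Proof.* The group $G$ is transitive on the incident pairs $(x,B_W(x,y))$ and on the incident pairs $(y,B_W(x,y))$. Every incident point–block pair has one of these forms. If the lemma fails, the automorphism group is therefore flag-transitive, and its stabilizer of $\infty$ is transitive on the derived blocks. Assume this.

Since $W^*\supseteq V\times0$, every set $W^*g$ meets every vertical block. So the derived blocks disjoint from a given vertical block are exactly the other vertical blocks. By transitivity, "equal or disjoint" is an equivalence relation on the derived blocks, and each of its classes partitions $U$.

*The case $W=P$.* Fix $u\notin R$. By (13), $(u,[1])\notin P^*$. Thus the class of $P^*$ contains another block $P^*g$. The stabilizer of this class in $U$ is therefore nontrivial, and it is $H$-invariant. By Theorem A it contains $z=(0,[1])$.

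The blocks $P^*$ and $P^*z$ both contain $z$, so they are equal. But $(u,0)\in P^*$ and $(u,0)z=(u,[1])\notin P^*$, a contradiction.

*The case $W=D$.* A vertical and a non-vertical block meet in exactly one point. By transitivity, so do any two blocks from different classes. By (5) and Lemma 1(a), the class $\{D^*(a,b):b\in V\}$ consists of the fibres of
$$F_a(u,w)=w+\psi_a(u),\qquad\text{where}\quad \psi_a(u)=ua+[f(uu+ua,a)].$$

Consider the following property of a class $\mathcal C$.

> (∗) Take a parallelogram whose sides belong to two distinct classes other than $\mathcal C$. If one pair of opposite vertices lies on a block of $\mathcal C$, then so does the other pair.

The vertical class has property (∗). Indeed, if $F_a$ and $F_b$ define distinct classes, then $F_a+F_b$ depends only on $u$. It is an injective function of $u$, by uniqueness of intersections. Its values at the four vertices sum to zero, which gives (∗). By transitivity, every class has property (∗).

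Now $F_0(u,w)=w$ and $F_{[1]}(u,w)=w+u$. Let $a\notin R$ and $u\in V$, and put $e=\psi_a(u)$. The points
$$(0,0),\quad(u+e,0),\quad(u,e),\quad(e,e)$$
form a parallelogram for $F_0$ and $F_{[1]}$, and $F_a$ vanishes at the first and third. By (∗), $\psi_a(u+e)=\psi_a(u)+\psi_a(e)$. Equivalently,
$$f(ue+eu,a)=0.$$
Replace $a$ by $a+[1]$. This replaces $e$ by $e+u+[f(u,a)]$, and so changes the left side by $f(u,a)^2$. Hence $f(u,a)=0$ for every $u$, contrary to $a\notin R$. ∎

We now show that $\operatorname{Aut}(X,\mathcal B_W)=C$ in all four cases. The inclusion $\supseteq$ is clear.

- For $W=S$, this is Proposition 8.
- For $W=Z$, the derived blocks are the sets $Zg$ and $(R\times0)g$. The connected components of the incidence structure they form on $U$ are exactly the cosets $Sg$. So the circles determine the lines, and Proposition 8 applies.
- For $W=P$, automorphisms preserve gnarls by Lemma 9. By (11), $B_P(x,y)\cap B_P(y,x)$ is the line through $x$ and $y$. Again Proposition 8 applies.
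- For $W=D$, use Lemmas 9 and 5.

An isomorphism $(X,\mathcal B_W)\to(X',\mathcal B_{W'})$ consequently conjugates $C$ to $C'$. The group $G$ is simple and normal in $C$. Its centralizer in $\operatorname{Sym}(X)$ is trivial, by 2-transitivity. So $G$ is the unique minimal normal subgroup of $C$. The isomorphism therefore conjugates $G$ to $G'$, and Proposition 6 proves Theorem B. ∎

## 8. Proof of Theorem C

We use the realization of $X$ in a building of type F₄ [DSW, Theorem 4.1 and §2]. There is a field $L$ of characteristic 2 with a Tits endomorphism $\vartheta$, and a four-group $\Phi=\langle\xi,\sigma\rangle$ of automorphisms of the mixed building $\Delta=F_4(L,L^\vartheta)$, with the following properties.

- The involution $\xi$ preserves types, and its associated field automorphism $\chi$ has order 2. Its fixed building is $\Gamma$, on which the polarity $\sigma$ induces $\rho$.
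- The set $X$ is the set of proper $\Phi$-stable residues. These have type $\{2,3\}$ and are pairwise opposite.
- The root group $U_x$ is the centralizer of $\Phi$ in the unipotent radical of $x$, acting faithfully on $X$.

The field $L$ is infinite because $X$ is.

We also use the standard description of $\Delta$ [T2, §10]. Let $\mathbf F$ be the split group of type F₄ over an algebraic closure $\Omega$ of $L$, and let $\delta$ be its special isogeny. It interchanges long and short root groups, keeping the parameters of long roots and squaring those of short roots. Let $\mathcal M$ be generated by the short root elements with parameters in $L$ and the long root elements with parameters in $L^\vartheta$. Then
$$\mathcal M\le\mathbf F(L),\qquad\delta(\mathcal M)\le\mathbf F(L^\vartheta).$$
The residues of $\Delta$ correspond to the $\mathcal M$-conjugates of the standard parabolic subgroups of $\mathbf F$.

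Every automorphism of $\Delta$ is induced by a composite of an inner automorphism of $\mathbf F$, a field automorphism of $\Omega$ and, if it does not preserve types, $\delta$. We extend $\xi$ and $\sigma$ in this way to abstract automorphisms of $\mathbf F$ that normalize $\mathcal M$. These extensions are homeomorphisms for the Zariski topology.

**Lemma 10.** *The subgroup of $\mathcal M$ generated by the groups $U_x$ is Zariski dense in $\mathbf F$ and acts faithfully on $X$. It can therefore be identified with $G$.*

*Proof.* We may assume that $\infty$ and $o$ correspond to the standard opposite parabolic subgroups of type $\{2,3\}$. In the usual coordinates for F₄, their common Levi subgroup has as roots those in the span of $e_3,e_4$. Let $\mathbf T$ be its connected centre, a two-dimensional torus.

Field automorphisms and $\delta$ preserve both parabolic subgroups. So the inner factors of $\xi$ and $\sigma$ lie in the Levi subgroup and centralize $\mathbf T$.

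The unipotent radical at $\infty$ is $\mathbf A_1\mathbf A_2\mathbf A_3\mathbf A_4$. The factors correspond to the roots whose projections to the span of $e_1,e_2$ lie on the rays through
$$e_1-e_2,\qquad e_1,\qquad e_1+e_2,\qquad e_2,$$
respectively. Each factor is a product of five commuting root groups, and $A_i=\mathbf A_i\cap\mathcal M$ is dense in $\mathbf A_i$. Up to reversing the numbering, $Y_i=C_{A_i}(\xi)$.

*Each $Y_i$ is dense in $\mathbf A_i$.* Let $\lambda$ be the coroot of $e_1$. For $t\in L^\times$ we have $\lambda(t)\in\mathcal M$ and $\lambda(t)^\xi=\lambda(t^\chi)$. For $i=1,3$, the element $\lambda(t)$ multiplies the four short root parameters of $A_i$ by $t$, and the long root parameter by $t^2$.

This makes $A_i$ an $L$-vector space on which $\xi$ is a $\chi$-semilinear involution. By Galois descent, $Y_i$ spans $A_i$. The closure of $Y_i$ is invariant under $\lambda(t)$ for the infinitely many $t$ fixed by $\chi$, and hence for all $t\in\Omega^\times$. It therefore contains $A_i$. Applying $\sigma$ settles $i=2,4$.

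*The closure $\mathbf U$ of $U$ is normalized by $\mathbf T$.* Since $\delta^2$ is the Frobenius map, $\delta$ has no rational eigenvalue on the cocharacter lattice of $\mathbf T$. So $\sigma$ preserves no one-dimensional subtorus of $\mathbf T$.

In particular, the elements $\lambda(t)\lambda(t)^\sigma$ with $t=t^\chi\in L^\times$ form an infinite subgroup of $\mathbf T$. It is fixed pointwise by $\Phi$. The identity component of its closure is a nontrivial $\sigma$-stable subtorus, and so equals $\mathbf T$. This subgroup normalizes $U$, which proves the claim.

Now apply to $(u,0)$ and $(0,w)$ cocharacters of $\mathbf T$ that centralize one extreme factor and contract the others. Passing to limits shows that $\mathbf U$ contains $Y_1,\dots,Y_4$. Thus $\mathbf U$ is the whole unipotent radical at $\infty$. The same holds at $o$, and these two radicals generate $\mathbf F$. This proves density.

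An element of the generated group that acts trivially on $X$ normalizes each $U_x$. It centralizes $U_x$, because $U_x$ acts faithfully on $X$. By density it lies in the centre of $\mathbf F$, which is trivial. ∎

Use a given abstract isomorphism to identify $G'$ with $G\le\mathcal M$. Let $B'$ be the stabilizer of a point of $X'$, and let $U'\trianglelefteq B'$ be its root group. Then $U'$ has exponent 4, and
$$G=B'\cup B'nU'$$
for some $n\in G$.

The closure of $U'$ is a nontrivial unipotent group. By the Borel–Tits theorem [BT], there is a proper parabolic subgroup $\mathbf Q$ of $\mathbf F$ with $U'\le R_u(\mathbf Q)$ and $B'\le\mathbf Q$. We now count dimensions, in the spirit of work on split Tits systems in algebraic groups (compare [P]). By Lemma 10, $B'nU'$ is dense in $\mathbf F$. Writing bars for Zariski closures, we get
$$\dim\mathbf F\le\dim\overline{B'}+\dim\overline{U'}\le\dim\mathbf Q+\dim R_u(\mathbf Q)=\dim\mathbf F.$$
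Hence $\mathbf Q=\overline{B'}$.

Since $B'\le\mathcal M$, it follows that $\mathbf Q$ is defined over $L$ and that $\delta(\mathbf Q)$ is defined over $L^\vartheta$. Write $\mathbf Q$ in Bruhat normal form, as the conjugate of a standard parabolic subgroup by a Weyl representative followed by a product of root elements. The parameters of these root elements are unique. The first rationality condition puts all of them in $L$, and the second puts the long root parameters in $L^\vartheta$. Thus $\mathbf Q$ corresponds to a residue of $\Delta$.

Both $\xi$ and $\sigma$ fix $B'$ pointwise, so they preserve its closure $\mathbf Q$. Hence $\mathbf Q$ corresponds to a point $x\in X$, and $B'\le G_x$. By 2-transitivity on $X'$, the subgroup $B'$ is maximal in $G$. Therefore $B'=G_x$.

The abstract isomorphism thus maps point stabilizers to point stabilizers, so it is induced by a bijection $X\to X'$. This bijection is unique because $G$ has trivial centralizer in $\operatorname{Sym}(X)$. Proposition 6 completes the proof of Theorem C. ∎
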